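\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}
\title{Extreme pair dispersion in turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the large-separation tail of pair dispersion without any closure.
In a homogeneous incompressible flow this tail is bounded by single-time
structure functions. For Gaussian Kolmogorov increments the bound is
$\exp[-9r^{4/3}/(8C_2\epsilon^{2/3}t^2)]$, and the constant is optimal.
The Richardson pdf fails in the far tail whenever the increments have
tails lighter than exponential. For the two-dimensional Navier-Stokes
equations with Gaussian Kolmogorov initial data, the exponent $r^{4/3}/t^2$
is proved from above and from below at short times, with constants
independent of the initial separation. In forced flow with Gaussian
increments, short doubling times follow the same law, with the same constant
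when the thresholds are close.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:1}

Fluid tracers in a velocity field ${\bf v}$ move according to
\begin{equation}
\partial_t{\bf X}({\bf x},t)={\bf v}({\bf X}({\bf x},t),t),\qquad
{\bf X}({\bf x},0)={\bf x}.
\label{1.1}
\end{equation}
We take ${\bf v}$ random, incompressible, smooth in space and statistically
homogeneous in a periodic box of side $L$ in $d\ge2$ dimensions.
Trajectories are followed in the whole space. The separation
${\bf r}(t)={\bf X}({\bf x}+{\bf r}_0,t)-{\bf X}({\bf x},t)$, of initial
length $R_0$, satisfies
\begin{equation}
\frac{d}{dt}\,\frac32|{\bf r}|^{2/3}=\frac{\delta v_\parallel}{|{\bf r}|^{1/3}},
\label{1.2}
\end{equation}
where $\delta v_\parallel$ is the longitudinal velocity difference between
the two tracers. The right-hand side does not have Eulerian statistics,
because a pair selects the regions that it visits. A single tracer makes no
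such selection \cite{Lumley,Zirbel}. For any nonnegative functional $\Phi$
of the velocity at one time,
\begin{equation}
\langle\Phi[{\bf v}({\bf X}({\bf x},t)+\cdot\,,t)]\rangle
=\langle\Phi[{\bf v}(\cdot\,,t)]\rangle .
\label{1.3}
\end{equation}
Indeed the left-hand side is independent of ${\bf x}$ by homogeneity. We may
then average it over the box and change variable from ${\bf x}$ to ${\bf X}$,
with unit Jacobian.

Boffetta and Celani \cite{BC00} simulated the two-dimensional inverse
cascade, whose velocity increments are close to Gaussian \cite{BCV00}. They
found separations distributed according to Richardson's law
$\exp(-Cr^{2/3}/t)$, and self-similar doubling times. Our purpose is to
determine what becomes of these distributions for the pairs that separate
fastest. In Section~\ref{sec:2} we obtain from (\ref{1.2}) and (\ref{1.3}) an
optimal bound on the tail, valid at all times, which excludes the Richardson
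form. In Sections~\ref{sec:3} and~\ref{sec:4} we prove two-sided bounds for
Navier-Stokes flow with Gaussian initial data, with no assumption on its later
statistics. Section~\ref{sec:5} deals with doubling times in forced flow.

We write $P$ for probability and $\|Y\|_q=\langle|Y|^q\rangle^{1/q}$.
The positive constants $c,C$ may change from line to line. They depend at most
on $d$, on the constant $B$ of (\ref{2.6}) and on the order of the viscosity.

\section{Statistics of large separations}
\label{sec:2}

The classical theories describe the pdf of ${\bf r}$ by a diffusion equation
with a coefficient $K\sim r^at^b$, where $3a+2b=4$. Its self-similar solution is
\begin{equation}
p({\bf r},t)\propto t^{-3d/2}\exp\left[-C\,(r/t^{3/2})^{2-a}\right].
\label{2.1}
\end{equation}
Richardson \cite{R26} chose $a=4/3$ and Batchelor \cite{B52} $a=0$. The
closures of Kraichnan and Lundgren \cite{K66,L81} reduce to $a=2/3$ at large
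$r$ (see also \cite{EB13}). Experiments and simulations in two dimensions
favor Richardson's choice \cite{JPT99,BC00,BS02}. In three dimensions,
departures from it have been measured in the tail \cite{SBT12,BHB12}. The
influence of the finite correlation time has been studied through stochastic
models of the separation \cite{S99,OT06,TKB14}.

The rigorous results known to us are of a different kind. The diffusion
equation is exact for velocities that are white in time \cite{K68}. A uniform
H\"older bound on ${\bf v}$ gives $r^2\le Ct^3$ \cite{D26}, and two-sided $t^3$
laws have been proved for constructed velocity fields \cite{HCR25,FM26}.
These do not give the tail of the pdf when the increments are unbounded and
correlated in time.

Let $\delta{\bf v}({\bf y})={\bf v}({\bf y},s)-{\bf v}(0,s)$ be the Eulerian
increment. For an order $q$, let $0<m\le M$ be such that
\begin{equation}
\|(\delta v_\parallel({\bf y}))_+\|_q\le m|{\bf y}|^{1/3},\qquad
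\|\delta{\bf v}({\bf y})\|_q\le M|{\bf y}|^{1/3}
\label{2.2}
\end{equation}
for all ${\bf y}$ and all times $s\in[0,H]$. Only upper bounds are required,
so smoothness at small scales and saturation at large scales are allowed.
Given $0\le R_1<R_2$ and $0<t\le H$, put
\[
\Delta=\frac32\left(R_2^{2/3}-R_1^{2/3}\right).
\]
Call ${\mathcal E}$ the event that, at some stage during $[0,H]$, the separation
grows from at most $R_1$ to at least $R_2$ in a time not exceeding $t$.

\begin{thm}
\label{th:1}
If (\ref{2.2}) holds with $q\ge6d$, then for every initial separation
\begin{equation}
P({\mathcal E})\le C\,\frac Ht\left(\frac{qM}{m}\right)^{3d}\log q\,
\left(\frac{mt}{\Delta}\right)^{q}.
\label{2.3}
\end{equation}
\end{thm}

The constant $m$ enters the last factor with no numerical loss, and this is
what fixes the exponent of the tail. The viscosity, the box size and the time
correlations do not appear.

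\begin{pf}
Let $R_1'=\max(R_1,q^{-3/2}R_2)$. The corresponding $\Delta'$ is at least
$(1-1/q)\Delta$. With ${\bf X}={\bf X}({\bf x},s)$, define
\[
Z(s)=\max_{R_1'\le|{\bf y}|\le R_2}
\left(\frac{[{\bf v}({\bf X}+{\bf y},s)-{\bf v}({\bf X},s)]\cdot{\bf y}}
{|{\bf y}|^{4/3}}\right)_+ .
\]
On ${\mathcal E}$ the pair crosses this annulus in a time at most $t$. By
(\ref{1.2}) and H\"older's inequality,
\begin{equation}
\Delta'^{\,q}\,P({\mathcal E})\le t^{q-1}\int_0^H\langle Z(s)^q\rangle\,ds .
\label{2.4}
\end{equation}
By (\ref{1.3}) we may compute $\langle Z^q\rangle$ with ${\bf X}$ replaced by $0$.

Consider first a cube of side $b$ with a vertex ${\bf y}_0$. Join each of its
points to ${\bf y}_0$ through successive dyadic grids. At level $j$ there are at
most $C2^{jd}$ links, of length at most $C2^{-j}b$. Since $d/q\le1/6$,
\[
\Big\|\max_{\rm cube}|{\bf v}({\bf y})-{\bf v}({\bf y}_0)|\Big\|_q
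\le C\sum_{j\ge0}2^{jd/q}M(2^{-j}b)^{1/3}\le CMb^{1/3}.
\]
Now cover the annulus by at most $C\log q$ shells
$\varrho\le|{\bf y}|\le2\varrho$. Cover each shell by at most $C\eta^{-d}$
cubes of side $\eta\varrho$, where $\eta=(m/qM)^3$. On such a cube the vector
${\bf y}/|{\bf y}|^{4/3}$ has length at most $C\varrho^{-1/3}$ and varies by at
most $C\eta\varrho^{-1/3}$. The maximum that defines $Z$, taken over this
cube, therefore has $q$-norm at most
\[
m+CM\eta+CM\eta^{1/3}\le m(1+C/q).
\]
Summing the $q$-th powers over the cubes gives
$\langle Z^q\rangle\le C\eta^{-d}m^q\log q$. Insert this in (\ref{2.4}) and use
$(1-1/q)^{-q}\le C$. \qed
\end{pf}

If ${\bf r}_0$ is drawn uniformly in the ball of radius $R_1$, independently of
the flow, the prefactor can be made explicit. The motion of the pair preserves
$d{\bf x}\,d{\bf r}$. We may thus keep the actual increment in (\ref{2.4}),
restricted to $R_1\le|{\bf r}|\le R_2$, and average over ${\bf x}$ and
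${\bf r}_0$. For every $q\ge1$ this gives
\begin{equation}
P\Big(\max_{s\le t}|{\bf r}(s)|\ge R_2\Big)\le
\left[(R_2/R_1)^d-1\right](mt/\Delta)^q .
\label{2.5}
\end{equation}

A first consequence of (\ref{2.3}) is that {\it the Richardson pdf cannot hold
in the far tail if the increments have tails lighter than exponential}. By this
we mean that (\ref{2.2}) holds at all orders with $m=M=o(q)$, uniformly in the
Reynolds number. For any $\beta>0$ and large $\Delta/t$ we may then take
$q=\Delta/(e\beta t)$ and $m=M=\beta q$. With $H=t$, $R_1=R_0$ and $R_2=R$, we
find $P(|{\bf r}(t)|\ge R)\le Cq^{3d+1}e^{-q}$. Since $\beta$ is arbitrary, the
decay is faster than any exponential of $R^{2/3}/t$. The estimate survives the
limits of infinite Reynolds number and vanishing $R_0$, in which (\ref{2.1}) is
meant to apply.

For the inverse cascade the natural reference is Gaussian statistics with
$\langle\delta v_\parallel^2\rangle=\sigma^2r^{2/3}$, where
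$\sigma^2=C_2\epsilon^{2/3}$. We say that the increments are {\it sub-Gaussian
up to order $Q$} if, for $1\le q\le Q$, (\ref{2.2}) holds with
\begin{equation}
m=B^{1/q}\sigma\sqrt{q/e},\qquad M=B\sigma\sqrt q ,
\label{2.6}
\end{equation}
for some constant $B\ge1$. A Gaussian field with Kolmogorov spectrum has this
property with $Q=\infty$, whatever its time correlations. To check the value of
$m$, use $Y_+^q\le(q/e)^{q/2}e^{\sqrt q\,Y-q/2}$ for a standard normal $Y$.
Choosing $q=z^2$ in (\ref{2.3}), we obtain for $6d\le z^2\le Q$
\begin{equation}
P({\mathcal E})\le C\,\frac Ht\,z^{6d}\log z\;e^{-z^2/2},\qquad
z=\frac{\Delta}{\sigma t}.
\label{2.7}
\end{equation}
In particular, for $Q=\infty$, $R_0/R\to0$ and $R^{2/3}/(\sigma t)\to\infty$,
\begin{equation}
P(|{\bf r}(t)|\ge R)\le
\exp\left[-(1-o(1))\,\frac{9\,R^{4/3}}{8\,C_2\,\epsilon^{2/3}\,t^2}\right].
\label{2.8}
\end{equation}
Every member of (\ref{2.1}) with $a>2/3$ is excluded. The exponent in
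(\ref{2.8}) is the one produced by the closure $K=\sigma^2r^{2/3}t$ of
\cite{K66,L81}. That approximation thus turns out to be an exact upper bound on
the tail, to leading order.

The constant cannot be improved on the basis of (\ref{2.6}). The following
statement shows this for $z^2\gg\log(L/R_0)$, a range which includes times
much longer than the initial turnover time $R_0^{2/3}/\sigma$.

\begin{prop}
Let $2R_0\le R\le cL$, and let
$z=3(R^{2/3}-R_0^{2/3})/(2\sigma t)\ge1$. There is a homogeneous
incompressible flow, sub-Gaussian to all orders on $[0,t]$ with $B=B(d)$, such that
\[
P(|{\bf r}(t)|\ge R)\ge(R_0/L)^{C}z^{-2d}e^{-z^2/2}.
\]
\end{prop}

\begin{pf}
Take a nonzero, smooth, solenoidal field ${\bf w}$ with compact support. The
quotient $[{\bf w}({\bf y})-{\bf w}({\bf x})]\cdot({\bf y}-{\bf x})/|{\bf y}-{\bf x}|^{4/3}$
vanishes at small and large distances and is somewhere positive, since
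${\bf w}$ is not rigid. After rescaling, its maximum equals $1$ and is attained
at ${\bf x}=0$ and a unit vector ${\bf y}={\bf e}$. Put $A=z+1/z$ and
\[
{\bf U}({\bf x},s)=A\sigma\lambda^{1/3}\,O\,
{\bf w}\big(O^{-1}({\bf x}-{\bf c})/\lambda\big).
\]
Here the center ${\bf c}(s)$, the size $\lambda(s)$ and the rotation $O(s)$
evolve so that ${\bf c}$ and ${\bf c}+\lambda O{\bf e}$ are the trajectories
issued from $0$ and ${\bf r}_0$. Then $\dot\lambda=A\sigma\lambda^{1/3}$, so
$R(1+c/z^2)\le\lambda(t)\le CR$.

With probability $e^{-A^2/2}$ let ${\bf v}$ be the periodic extension of
${\bf U}$, shifted uniformly in the box. Otherwise let ${\bf v}=0$. Since
$R\le cL$, we have $\delta v_\parallel\le A\sigma|{\bf y}|^{1/3}$ and
$|\delta{\bf v}|\le CA\sigma|{\bf y}|^{1/3}$. Thus (\ref{2.6}) follows from
$A^qe^{-A^2/2}\le(q/e)^{q/2}$. Finally
$|\nabla{\bf U}|\le C\dot\lambda/\lambda$. By Gronwall's lemma, every shift
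smaller than $cRz^{-2}(R_0/R)^C$ leaves $|{\bf r}(t)|\ge R$. \qed
\end{pf}

There is no conflict between (\ref{2.8}) and the data of \cite{BC00}. The
Kolmogorov constant $6$ measured there corresponds to $C_2\simeq12.9$. With the
Richardson constant $g\simeq3.8$ of \cite{BS02}, the exponent in (\ref{2.8})
overtakes Richardson's only at about $80$ times the rms separation. We shall
see that doubling times are a much more sensitive test.

\section{Large separations in two-dimensional flow}
\label{sec:3}

We now ask whether the equations of motion actually produce the exponent
$R^{4/3}/t^2$. Consider the unforced equation for the vorticity,
\begin{equation}
\partial_t\omega+{\bf v}\cdot\nabla\omega=\nu\nabla^2\omega ,
\label{3.1}
\end{equation}
with zero mean velocity and Gaussian initial data
\begin{equation}
\omega_0({\bf x})=\frac{\sigma_0}{L}\sum_{0<|{\bf k}|\le1/l_f}
|{\bf k}|^{-1/3}\,g_{\bf k}\,e^{i{\bf k}\cdot{\bf x}} .
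\label{3.2}
\end{equation}
The $g_{\bf k}$ are standard complex Gaussians, independent except for
$g_{-{\bf k}}=g_{\bf k}^*$. The energy spectrum is
$E(k)\simeq\sigma_0^2k^{-5/3}/4\pi$ between the scales $l_f$ and $L$.

\begin{thm}
\label{th:2}
There are absolute constants $c,C>0$ with the following property. For every
$\rho=R/R_0\ge2$ there is $\Lambda_\rho$ such that, if
$\Lambda_\rho l_f\le R\le L/\Lambda_\rho$, then
\begin{equation}
\exp\left(-C\frac{R^{4/3}}{\sigma_0^2t^2}\right)\le
P(|{\bf r}(t)|\ge R)\le
\exp\left(-c\frac{R^{4/3}}{\sigma_0^2t^2}\right)
\label{3.3}
\end{equation}
for all $0\le\nu\le\nu_0$ and $0<t\le t_0$. The time $t_0>0$ depends on
$R_0,R,l_f,L,\sigma_0$ and $\nu_0$.
\end{thm}

The constants in (\ref{3.3}) do not depend on the cutoffs or on the initial
separation. The cost of reaching $R$ stays bounded however large $R/R_0$ is.
By contrast, a smooth strain needs a rate $t^{-1}\log(R/R_0)$, at a cost which
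grows as $\log^2(R/R_0)$. The lower bound rests on the following deterministic
fact, proved in Section~\ref{sec:4}.

\begin{prop}
\label{pr:euler}
There is an absolute constant $A$ such that, for every $\rho\ge2$, the Euler
equations in the plane have a smooth solution with these properties. Its
vorticity has compact support and is odd in $x_1$ and in $x_2$. The particles
issued from $(\pm1/2\rho,0)$ are at distance at least $2$ at time $1$. The
initial vorticity is a finite sum $\sum_n\omega_n$ of smooth compactly supported
functions with
\begin{equation}
\sum_n\|\omega_n\|_{L^2}^{2/3}\,\|\nabla\omega_n\|_{L^2}^{1/3}\le A .
\label{3.4}
\end{equation}
\end{prop}

\begin{pf*}{Proof of Theorem \ref{th:2}.}
The Cameron-Martin norm of the measure (\ref{3.2}) is
$\|f\|_*=\sigma_0^{-1}\||\nabla|^{1/3}f\|_{L^2}$. We use two standard facts
\cite{Bog98}. A functional $F$ that is $b$-Lipschitz for this norm satisfies
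$P(F\ge\langle F\rangle+u)\le e^{-u^2/2b^2}$. Translating a symmetric set by
$f$ multiplies its probability by at least $e^{-\|f\|_*^2/2}$.

{\it Upper bound.} The norm $\|\omega\|_{L^3}$ does not increase under
(\ref{3.1}). The Calder\'on-Zygmund and Morrey inequalities then give, at all
points and times,
\[
|\delta{\bf v}({\bf y})|\le C\|\omega_0\|_{L^3}|{\bf y}|^{1/3}.
\]
By (\ref{1.2}), reaching $R$ requires $\|\omega_0\|_{L^3}\ge cR^{2/3}/t$. In
two dimensions Sobolev's inequality reads
$\|f\|_{L^3}\le C\sigma_0\|f\|_*$ for $f$ of zero mean. All these constants are
independent of $L$ by scaling. Hence $\|\omega_0\|_{L^3}$ is
$C\sigma_0$-Lipschitz, and its mean is at most $C\sigma_0(L/l_f)^{2/3}$.
The upper bound follows once $R^{2/3}/(\sigma_0t)\ge C(L/l_f)^{2/3}$.

{\it Lower bound.} Measure lengths in units of $R$ and times in units of $t$.
The amplitude becomes $\sigma'=\sigma_0t/R^{2/3}$ and the viscosity
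$\nu'=\nu t/R^2$. Both vanish with $t$. Take the solution of
Proposition~\ref{pr:euler}, rotated so that its pair is parallel to
${\bf r}_0$. By continuity there is a disc $D$ such that the pairs
$({\bf x},{\bf x}+{\bf r}_0)$ with ${\bf x}\in D$ end at distance at least $3/2$.

Multiply its stream function by a smooth cutoff, equal to $1$ for
$|{\bf x}|\le b$ and to $0$ for $|{\bf x}|\ge2b$. Call ${\bf U}$ the resulting
velocity, which fits in the box if $\Lambda_\rho$ is large. The stream function
and its time derivative are $O(|{\bf x}|^{-2})$, their gradients decay
accordingly, and the pressure is in $H^1$. We cut off the pressure in the same
way. For any $\eta>0$ and $b$ large, ${\bf U}$ then solves the Euler equations
up to a force of $L^2$ norm at most $\eta$, and the pairs issued from $D$ are
unaffected. The number $\Gamma=\sup|\nabla{\bf U}|$ and the norms of
$\nabla{\bf U}$ and $\nabla^2{\bf U}$ in $L^2$ are bounded in terms of $\rho$
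alone.

Let $t$ be so small that $\nu'\|\nabla^2{\bf U}\|_{L^2}\le\eta$. The energy
balance for ${\bf w}={\bf v}-{\bf U}$ gives
\[
\frac{d}{ds}\|{\bf w}\|_{L^2}\le\Gamma\|{\bf w}\|_{L^2}+2\eta .
\]
Suppose that $\|{\bf w}(0)\|_{L^2}\le2\eta$. Then
$\|{\bf w}(s)\|_{L^2}\le4\eta e^\Gamma$ for $s\le1$. If $\tilde{\bf X}$ is the
flow of ${\bf U}$, then
$\partial_s|{\bf X}-\tilde{\bf X}|\le|{\bf w}({\bf X},s)|+\Gamma|{\bf X}-\tilde{\bf X}|$.
Since ${\bf X}$ preserves area,
\[
\|{\bf X}(\cdot,1)-\tilde{\bf X}(\cdot,1)\|_{L^2}\le4\eta e^{2\Gamma}.
\]
Fix $\eta=\eta(\rho)$ so that $|{\bf X}-\tilde{\bf X}|\le1/4$ at time $1$,
except on an area $|D|/4$. At least half of the pairs issued from $D$ then end
at distance $1$ or more. By homogeneity,
\begin{equation}
P(|{\bf r}(t)|\ge R)\ge\frac{|D|}{2(L/R)^2}\,
P\big(\|{\bf v}(0)-{\bf U}(0)\|_{L^2}\le2\eta\big).
\label{3.5}
\end{equation}

Truncate ${\bf U}(0)$ at the wavenumber $R/l_f$. If $\Lambda_\rho$ is large,
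this changes it by less than $\eta$ in $L^2$. We have
$\||\nabla|^{1/3}f\|_{L^2}\le\|f\|_{L^2}^{2/3}\|\nabla f\|_{L^2}^{1/3}$, and the
vorticity created by the spatial cutoff tends to zero in $H^1$ as $b\to\infty$.
By (\ref{3.4}), the truncated field has Cameron-Martin norm at most
$(A+1)/\sigma'$. The last probability in (\ref{3.5}) is therefore at least
\[
e^{-(A+1)^2/2\sigma'^2}\,P\big(\|{\bf v}(0)\|_{L^2}\le\eta\big).
\]
The second factor tends to $1$ as $t\to0$. The prefactor in (\ref{3.5}) does not
depend on $t$ and is absorbed in $C$ for small $t$. \qed
\end{pf*}

\section{Explosive separation in Euler flow}
\label{sec:4}

To prove Proposition~\ref{pr:euler} we build a sequence of jets of increasing
size. Each jet falls on the origin along the $x_2$ axis and stretches the pair
until the next one takes over. The symmetry class and the monotonicity of the
impulse come from \cite{ISG99,KS14}, and the use of vorticity distributed over
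lacunary scales from \cite{BL15}. Steady periodic flows with a singular
hyperbolic point were constructed in \cite{EH22}, but we need a localized flow
of bounded norm. The new ingredient is that a thin jet gives a stretching
factor larger than any power of its duration. This follows from conservation
laws, so no stability analysis is needed.

Let $\omega$ be odd in both variables and nonnegative in the quadrant
${\mathcal Q}=\{x_1,x_2>0\}$. Integrals below are over ${\mathcal Q}$. The velocity is
${\bf u}=(\partial_2\psi,-\partial_1\psi)$, where $-\nabla^2\psi=\omega$, and
the method of images gives $\psi=\int G\,\omega\ge0$ with
\begin{equation}
G({\bf x},{\bf y})=\frac1{4\pi}\log\left(1+
\frac{16\,x_1x_2y_1y_2}{|{\bf x}-{\bf y}|^2|{\bf x}+{\bf y}|^2}\right).
\label{4.1}
\end{equation}
Differentiating at $x_2=0$, we get
\begin{equation}
u_1(a,0)\ge\frac{4a}\pi\int\frac{y_1y_2\,\omega({\bf y})}{(a^2+|{\bf y}|^2)^2}
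\,d{\bf y},\qquad a>0 .
\label{4.2}
\end{equation}
Thus every part of the vorticity pushes a particle on the $x_1$ axis outwards.
We also use the bound
$|{\bf u}|\le C(\|\omega\|_{L^1}\|\omega\|_{L^\infty})^{1/2}$ and the identities
\begin{equation}
\begin{array}{l}
u_1\omega=\partial_1(u_1u_2)+\frac12\partial_2(u_2^2-u_1^2),\\[2pt]
u_2\omega=\frac12\partial_1(u_2^2-u_1^2)-\partial_2(u_1u_2).
\end{array}
\label{4.3}
\end{equation}

Let $N$ be large. The jet is a smooth function $0\le\Omega\le1$ with compact
support in $(0,1)\times(2,N)$ and mass $\mu=\int\Omega\ge N/2$, extended by
symmetry. Put $l=N^{-8}$, $[{\bf y}]=(l^2+|{\bf y}|^2)^{1/2}$, and define the
strain
\[
S(t)=\int y_1y_2\,[{\bf y}]^{-4}\,\omega({\bf y},t)\,d{\bf y}.
\]

\begin{lem}
\label{le:jet}
Let $\omega(0)=\Omega$ be transported by ${\bf u}+{\bf b}$. Here ${\bf u}$ is
the velocity of $\omega$, while ${\bf b}$ is smooth, incompressible, has the
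same symmetry, and obeys $|{\bf b}|\le N^{-8}$ for $|{\bf x}|\le N^8$ and
$t\le N^7$. If $N$ exceeds an absolute constant, then
\[
\int_0^{N^7}S\,dt\ge N^{1/3}.
\]
\end{lem}

\begin{pf}
Since $|{\bf u}|\le C\sqrt N$, the support stays in $|{\bf x}|\le N^8$.

{\it Energy and stream function.} Initially $\psi\le1/2$, by comparison with
the function equal to $x_1-x_1^2/2$ for $x_1\le1$ and to $1/2$ beyond. So the
energy $E=\int\psi\omega=\int|{\bf u}|^2$ starts below $N/2$. Moreover
$\dot E=2\int\omega\,{\bf b}\cdot\nabla\psi\le CN^{-13/2}$, whence $E\le N$
throughout.

The maximum of $\psi$ is attained on the support of $\omega$. It exceeds the
mean of $\psi$ over an adjacent unit square in ${\mathcal Q}$ by at most
$C\sqrt N$. By Schwarz's inequality for the energy, the square of this mean is
at most $E$ times the double integral of $G$ over the square. That integral is
at most $C\log N$ by (\ref{4.1}). Therefore
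\begin{equation}
\max\psi\le C(N\log N)^{1/2}.
\label{4.4}
\end{equation}

{\it The jet must turn the corner.} Suppose that a mass at least $1$ remains
in $|{\bf x}|\le100N$ for all $t\le N^7$. Since $\omega\le1$, a mass $1/2$ of it
lies at distance at least $1/(400N)$ from both axes. Then $S\ge cN^{-6}$ and the
lemma follows.

Otherwise there is a time $t_*\le N^7$ at which this mass is less than $1$.
By (\ref{4.3}),
\[
\int u_2\,\omega=-\frac12\int_0^\infty u_2(0,x_2)^2\,dx_2\le0 .
\]
Hence $\int x_2\,\omega\le N\mu+1$, and the mass above $x_2=10N$ is at most
$\mu/5$. At time $t_*$ a mass $\mu/2$ thus lies at polar angles
$\theta<\pi/6$, whereas initially all of it was at $\theta>\pi/3$. Let
$f(\theta)$ be smooth, equal to $1$ for $\theta\le\pi/6$ and to $0$ for
$\theta\ge\pi/3$. We obtain
\begin{equation}
\frac N4\le\int_0^{t_*}dt\int\omega\,({\bf u}+{\bf b})\cdot\nabla f .
\label{4.5}
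\end{equation}

{\it Turning the corner requires strain.} Since
$|\nabla f|\le C/|{\bf x}|$, the term with ${\bf b}$ contributes at most
$CN^{-15/2}$ per unit time. So does the region $|{\bf x}|\le2l$, which we remove
by a smooth cutoff vanishing for $|{\bf x}|\le l$. In what remains we use
(\ref{4.3}) and integrate by parts. This bounds it by
$C\int_\Sigma|{\bf u}|^2/|{\bf x}|^2$, where
$\Sigma=\{\pi/6\le\theta\le\pi/3,\ |{\bf x}|\ge l\}$.

Let $\chi$ equal $1/|{\bf x}|$ on $\Sigma$ and vanish smoothly outside
$\{\pi/12\le\theta\le5\pi/12,\ |{\bf x}|\ge l/2\}$. We can arrange that
$\chi^2\le Cx_1x_2[{\bf x}]^{-4}$ and $|\nabla\chi|^2\le Cx_1x_2[{\bf x}]^{-6}$.
Multiplying $-\nabla^2\psi=\omega$ by $\chi^2\psi$ gives
\begin{eqnarray}
\int\chi^2|{\bf u}|^2&\le&2\int\chi^2\psi\omega+4\int|\nabla\chi|^2\psi^2
\nonumber\\
&\le&C\max\psi\left(S+\int\psi\,x_1x_2[{\bf x}]^{-6}\right).
\label{4.6}
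\end{eqnarray}
For the last integral take $\beta=2-1/\log N$ and $W=x_1x_2[{\bf x}]^{-2\beta}$.
Direct differentiation shows that
\[
-\nabla^2W\ge4\beta(2-\beta)\,x_1x_2[{\bf x}]^{-2\beta-2}.
\]
The factor $[{\bf x}]^{4-2\beta}$ is bounded below everywhere, and bounded above
on the support of $\omega$, by absolute constants. Since $\psi$ and $W$ vanish
on the axes and decay at infinity,
\[
\int\psi\,x_1x_2[{\bf x}]^{-6}\le C\log N\int\psi\,(-\nabla^2W)
=C\log N\int\omega W\le CS\log N .
\]
Together with (\ref{4.4})--(\ref{4.6}) this yields
\[
N/4\le1+CN^{1/2}(\log N)^{3/2}\int_0^{t_*}S\,dt ,
\]
which proves the lemma. \qed
\end{pf}

\begin{pf*}{Proof of Proposition \ref{pr:euler}.}
Fix a large $N$ once and for all, put $\Lambda=N^{60}$, and take the initial
vorticity
\[
\sum_{n=0}^J\omega_n,\qquad\omega_n({\bf x})=\Lambda^{n/2}\Omega(\Lambda^n{\bf x}).
\]
The $n$-th term of (\ref{3.4}) is a constant times $\Lambda^{-n/6}$, so the sum
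is bounded independently of $J$. The Euler solution is smooth for all times and
keeps its symmetry \cite{MB02}. Each piece $\omega_n$ is transported by the total
velocity and conserves its $L^p$ norms.

Look at piece $n$ in the units of length $\Lambda^{-n}$ and time
$\Lambda^{-n/2}$, in which it starts as $\Omega$. The smaller piece $n+j$
induces a velocity at most $CN^{1/2}\Lambda^{-j/2}$. The larger piece $n-j$ has
$L^8$ norm at most $CN^{1/8}\Lambda^{-j/4}$, and its velocity vanishes at the
origin. By Morrey's inequality this velocity is at most
$CN^{1/8}\Lambda^{-j/4}|{\bf x}|^{3/4}$. On $|{\bf x}|\le N^8$ the sum of all
these contributions is less than $N^{-8}$. Hence Lemma~\ref{le:jet} applies to
each piece.

Let $(a(t),0)$ be a trajectory with $a(0)\ge l\Lambda^{-J-1}$. By (\ref{4.2}),
$a$ increases. We claim that $a(t_n)\ge l\Lambda^{-n}$ at the times
$t_n=N^7\Lambda^{-n/2}$, for $n=J+1,\dots,0$. This is clear for $n=J+1$.
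Assume it for $n+1$ and use the units of piece $n$. Then $a\ge l/\Lambda$ at
time $N^{-23}$. Since $S\le C\log N$, less than $1$ of $\int S\,dt$ has been
spent by that time. As long as $a\le l$, (\ref{4.2}) gives $\dot a\ge aS$.
Because $N^{1/3}-1>\log\Lambda$, the particle reaches $l$ by time $N^7$. This
proves the claim.

In particular $a(N^7)\ge l$, and the mirror particle moves symmetrically.
Rescale lengths by $l$ and times by $N^7$, which changes (\ref{3.4}) by an
absolute factor. Finally choose $J$ with $\Lambda^{J+1}\ge2\rho$. \qed
\end{pf*}

\section{Statistics of short doubling times}
\label{sec:5}

Let $T$ be the time that a pair released at separation $R$ takes to reach
$\rho R$. We return to a forced flow, in any dimension,
\begin{equation}
d{\bf v}+({\bf v}\cdot\nabla{\bf v}+\nabla\Pi)\,dt
=-\left[\nu(-\nabla^2)^n+\alpha\right]{\bf v}\,dt+d{\bf W}.
\label{5.1}
\end{equation}
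Here $\Pi$ is the pressure and ${\bf W}$ is a smooth, solenoidal, homogeneous
Wiener process with $\langle|{\bf W}|^2\rangle=2\epsilon_It$. For $d=2$ this
is the type of equation simulated in \cite{BC00}. Put
\[
\delta=\rho-1,\qquad z=\frac{3\,(\rho^{2/3}-1)R^{2/3}}{2\sigma t}.
\]

\begin{thm}
\label{th:3}
Let $0<\delta\le1$ and $z^2\ge6d$. Let ${\bf v}$ be a smooth homogeneous solution
of (\ref{5.1}), sub-Gaussian up to order $4z^2$ on $[0,t]$. Suppose that
$\epsilon_I\le B\sigma^3$, $\alpha t\le\sqrt\delta$ and
$\nu t\le(\delta^{3/2}R)^{2n}$. Then
\begin{equation}
P\left(\frac{\delta v_\parallel({\bf r}_0)}{\sigma R^{1/3}}\ge(1+C\sqrt\delta)z\right)
-e^{-z^2}\le P(T\le t)\le Cz^{6d}\log z\;e^{-z^2/2},
\label{5.2}
\end{equation}
where the increment on the left is taken at time $0$.
\end{thm}

The conditions on $\alpha$ and $\nu$ express that the scales involved belong to
the inertial range. The lower bound makes Batchelor's ballistic picture
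\cite{B50} quantitative for rare events. It uses the known device of
differentiating a coarse-grained velocity along trajectories \cite{I13}.

\begin{pf}
The upper bound is (\ref{2.7}). For the lower bound set
\[
V=\delta R/t,\qquad \ell=\delta^{3/2}R,\qquad q=V^2/(\sigma^2R^{2/3}).
\]
Then $z\le\sqrt q\le\rho^{1/3}z$. We may use (\ref{2.2}) at order $2q$, with
$M=\sqrt2\,BV/R^{1/3}$.

Let ${\bf v}_\ell$ and ${\bf W}_\ell$ be convolutions with a smooth
probability density supported in the ball of radius $\ell$. For any constant
${\bf c}$ we have
\[
{\bf v}\cdot\nabla{\bf v}={\bf c}\cdot\nabla{\bf v}
+\nabla\cdot[({\bf v}-{\bf c})\otimes({\bf v}-{\bf c})].
\]
Project (\ref{5.1}) on solenoidal fields, filter it, and choose ${\bf c}$ equal
to the velocity of a tracer ${\bf X}(s)$. Since the tracer path is
differentiable there is no It\^o correction, and
\[
d\,{\bf v}_\ell({\bf X},s)=({\bf A}-\alpha{\bf v}_\ell)\,ds+d{\bf W}_\ell({\bf X},s),
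\]
\[
{\bf A}=\int{\mathcal K}_\ell({\bf y}):\delta{\bf v}({\bf y})\otimes\delta{\bf v}({\bf y})
\,d{\bf y}-\nu(-\nabla^2)^n{\bf v}_\ell .
\]
The increments are taken from ${\bf X}$. The symbol of ${\mathcal K}_\ell$ is a smooth
homogeneous function of degree one times the transform of the filter. Hence
$|{\mathcal K}_\ell({\bf y})|\le C(\ell+|{\bf y}|)^{-d-1}$. By (\ref{1.3}), (\ref{2.2})
and Minkowski's inequality,
\[
\|{\bf A}\|_q\le CM^2\ell^{-1/3}+C\nu M\ell^{1/3-2n},\qquad
\|({\bf v}-{\bf v}_\ell)({\bf X})\|_q\le M\ell^{1/3}.
\]
The stochastic integral of $e^{-\alpha(s-s')}d{\bf W}_\ell$ has quadratic
variation at most $2\epsilon_It$, so its $q$-norm is at most
$C(q\epsilon_It)^{1/2}$. With our choices, each of $M\ell^{1/3}$,
$t\|{\bf A}\|_q$ and $(q\epsilon_It)^{1/2}$ is at most $C\sqrt\delta\,V$.
Therefore, for $s\le t$,
\[
\|{\bf v}({\bf X}(s),s)-e^{-\alpha s}{\bf v}({\bf X}(0),0)\|_q\le C\sqrt\delta\,V .
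\]
Apply this to both tracers and integrate in time. We find
\[
{\bf r}(t)\cdot\frac{{\bf r}_0}R=R+\delta v_\parallel({\bf r}_0)
\int_0^te^{-\alpha s}ds+Y,\qquad\|Y\|_q\le C\sqrt\delta\,Vt .
\]
By Markov's inequality $|Y|\le eC\sqrt\delta\,Vt$, except with probability
$e^{-q}\le e^{-z^2}$. The integral is at least $t(1-\sqrt\delta/2)$. Outside
the exceptional event, $\delta v_\parallel({\bf r}_0)\ge(1+C'\sqrt\delta)V$ with
$C'$ large enough thus implies $|{\bf r}(t)|\ge R+Vt=\rho R$. Since
$V\le\rho^{1/3}z\sigma R^{1/3}$, this gives (\ref{5.2}). \qed
\end{pf}

Suppose in addition that the longitudinal increment does have a Gaussian tail in
the range concerned, that is,
$P(\delta v_\parallel\ge u\sigma R^{1/3})\ge cu^{-1}e^{-u^2/2}$ for
$z\le u\le2z$. For small $\delta$ and large $z$ the term $e^{-z^2}$ in
(\ref{5.2}) is then negligible, and
\begin{equation}
-\log P(T\le t)=\frac{9\,(\rho^{2/3}-1)^2R^{4/3}}{8\,C_2\,\epsilon^{2/3}\,t^2}
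\left[1+O(\sqrt{\rho-1})+O\!\left(\frac{\log z}{z^2}\right)\right].
\label{5.3}
\end{equation}
This law has no adjustable parameter. It shows that the constant $9/8$ is
attained by the Navier-Stokes dynamics as $\rho\to1$. In \cite{BC00} the clock
is started when a pair first crosses $R$. The upper bound covers that
definition too, through (\ref{2.7}), for crossings completed before time $H$.

Richardson's equation, with $K=k_0\epsilon^{1/3}r^{4/3}$, gives instead the
exponent $9(\rho^{1/3}-1)^2R^{2/3}/(4k_0\epsilon^{1/3}t)$. Take $\rho=1.2$ as in
\cite{BC00}, and $k_0\simeq0.9$, which corresponds to $g\simeq3.8$. At the time
for which $z^2/2=8$, Richardson's exponent is only about $0.7$. The leading
exponents thus differ widely at accessible probabilities, where the explicit
inequality (\ref{2.5}) can be tested directly.

\section{Conclusion}

Incompressibility ties the fastest pairs to the single-time statistics of the
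velocity. When the increments have Kolmogorov scaling and tails lighter than
exponential, the Richardson pdf can describe the bulk of the separations but
not their far tail. For sub-Gaussian increments the tail is at most
(\ref{2.8}), at every Reynolds number and with an optimal constant. The
Navier-Stokes equations realize the exponent $R^{4/3}/t^2$ for arbitrarily
large $R/R_0$, and they realize the constant for doubling times between close
thresholds.

The scope of these results should be kept in mind. Kolmogorov scaling of the
stationary flow is a hypothesis in (\ref{2.8}) and (\ref{5.3}).
Theorem~\ref{th:2} needs no such hypothesis, but it concerns times short
compared with the turnover time of the smallest eddies. We have not proved a
matching lower bound for Navier-Stokes flow at times long compared with
$R_0^{2/3}/\sigma$. The slow pairs, which form the long tail of the doubling
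times observed in \cite{BC00}, are also beyond the present method.

\end{document}
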